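# Martin-Löf type theory proves that each of its functionals has a dialogue tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every closed term f : (ℕ→ℕ)→ℕ of Gödel's System T is computed by a well-founded dialogue tree, and the tree can be represented inside System T. We prove the corresponding theorem for intensional Martin-Löf type theory with universes, W-types and unrestricted dependent elimination. For every closed f there are a closed dialogue tree d and a closed proof, in the same theory, that d computes f. No extensionality axiom or Brouwerian axiom is needed. A version of the theorem also holds without W-types. It follows that these theories are closed under rules of continuity, uniform continuity, bar induction and bar recursion.

## 1. Introduction

### 1.1 Results

Let ML be intensional Martin-Löf type theory with Π, Σ, identity types, ℕ, an infinite hierarchy of universes, and dependent elimination into every universe. It may also have any of W-types, function extensionality, and uniqueness of identity proofs (UIP). Section 2 fixes the details.

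Let Seq be the type of finite sequences of numbers. We use the following notation.

- |s| is the length of s, and s∗m is s extended by m.
- s ⊑ t means that s is a prefix of t.
- α↾k is the prefix of α : ℕ→ℕ of length k, and α ∈ s means that α extends s.
- ŝ is s padded with zeros.

A sequence s *secures* f if f is constant on the extensions of s:

Sec_f(s) := Σn. Πα. α ∈ s → f α = n.

A predicate Q on Seq is *hereditary* if (Πm. Q(s∗m)) → Q(s) for every s.

**Theorem 1.** From a derivation of ⊢ f : (ℕ→ℕ)→ℕ in ML and a level q, one can compute closed terms of ML of the following types.

**(A)** Πα. Σk. Sec_f(α↾k).

**(B)** ΠQ : Seq→U_q. (Q is hereditary) → (Πs. Sec_f(s) → Q(s)) → Πs. Q(s).

Part (A) is pointwise continuity. Part (B) is Brouwer's thesis for f: the securing sequences form an inductive bar.

**Corollary 2.** Let f be as above.

1. *Dialogue trees.* If ML has W-types, there are a closed dialogue tree d and a closed proof of Πα. f α = eval d α.
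2. *Uniform continuity.* ML proves that, for every δ : ℕ→ℕ, f is uniformly continuous on the sequences pointwise bounded by δ.
3. *Bar induction rule.* Suppose B is a closed predicate and ML proves Πα. Σn. B(α↾n). Then ML proves that a hereditary Q : Seq→U_q holds everywhere if it holds at every sequence with a prefix in B.
4. *Bar recursion rule.* Spector's bar recursion on sequences of numbers, with stopping functional f, is definable in ML and provably satisfies its equations. This holds uniformly in the result type, for all step functionals that respect pointwise equality.

The restriction to closed terms is necessary, since ML refutes the assertion that (A) holds for all f [EX15].

### 1.2 Previous results

**System T.** Escardó [E13] constructed dialogue trees for T-definable functionals, and Sterling [S21] derived Brouwer's bar theorem for T-definable bars. Kawai [K19] gave a version inside HA^ω. Escardó, da Rocha Paiva, Rahli and Tosun [EPRT25] represented the trees inside T. Closure under the bar recursion rule is due to Schwichtenberg [S79], with a direct proof by Oliva and Steila [OS18]. Xu [X26], our starting point, obtains moduli, trees and bar recursors from a single translation parametrized by a nucleus. Xiao and Sun [XS26] bound the heights of Escardó's trees below ε₀.

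**Dependent types.** Baillon, Mahboubi and Pédrot [BMP22] extended Escardó's argument to Baclofen Type Theory, in which dependent elimination is restricted. With unrestricted elimination, the forcing arguments of Coquand and Jaber [CJ10] and of Baillon, Mahboubi and Pédrot [BMP25] give uniform continuity of definable functionals on *Cantor* space. They proceed through the metatheory of an extension by a generic binary sequence.

**Set theory.** Van den Berg and Moerdijk [BM12] proved the fan rule for CZF and the bar induction rule for extensions of CZF.

One can also show by semantic methods that the set-theoretic denotation of a closed f is continuous, and then obtain a tree classically. That argument produces neither a tree nor a proof in ML.

Theorem 1 treats Baire space, allows full dependent elimination, universes and W-types, and produces its witnesses and proofs in the theory that defines f. To my knowledge this is new for each version of ML considered here.

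### 1.3 Method

The translations for System T replace a number by a computation that may query α. With large elimination, a type can depend on that number and thus vary between branches. This obstructs a direct extension. We instead erase f to an untyped λ-term ⌊f⌋ and prove two separate statements inside ML.

**Correctness (Section 3).** On every actual oracle α, the program ⌊f⌋ computes f α. We use the parametricity translation of [BJP12], with extra structure on universes in the manner of [BPT17]. Each type carries a realizability relation, but no type depends on a realizer, as in ω-set models [L94]. Realizers therefore need not respect judgemental equality. External correctness theorems for erasure are known, for example [TTE26]; here we need an internal one.

**Termination (Sections 4–6).** The program ⌊f⌋ terminates on an inductive bar. We build a model of partial equivalence relations in the style of Allen [A87], within a forcing logic. The nucleus is double negation relative to Q, as in Friedman's translation and [CH99], but restricted to covers in U₀. The restriction yields a collection principle, as for the set-presented topologies of [G06]. Collection lets us interpret universes without inductive definitions, by a variant of Aczel's construction of fixed points from choice (see [F82]).

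## 2. Preliminaries

Inductions on derivations and on universe levels are external. All other constructions and arguments take place inside ML.

### 2.1 The type theory

There are Russell-style universes U₀ : U₁ : ⋯, and types are elements of universes. As in Agda, the universes are not cumulative. The types 1 and ℕ have level 0, and an identity type has the level of its carrier. A Π-, Σ- or W-type with components of levels j and l has level max(j,l).

Judgemental equality ≡ is a typed congruence, also under binders. It includes β and η for Π and Σ, and η for 1.

Terms are built from variables, universes, Π (annotated with its two levels), λ, application and constants. The constants, one for each choice of levels, are

1, ⋆; ℕ, 0, suc, rec; Σ, pair, fst, snd; Id, refl, J; and optionally W, sup, wrec.

They have their usual Π-types. We suppress parameters and motives that can be inferred. The eliminators compute as follows.

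- rec z h 0 ≡ z and rec z h (suc n) ≡ h n (rec z h n).
- J c a refl ≡ c. Here J c b p : C b p for c : C a refl and p : a = b.
- wrec h (sup x g) ≡ h x g (λy. wrec h (g y)).

The empty type, the Booleans and binary sums are definable by large elimination.

Put isProp X := Πx y : X. x = y. The optional axioms, at all levels, are

- funext : (Πx. isProp(B x)) → isProp(Πx. B x),
- uip : isProp(a = b).

The first is equivalent to the usual function extensionality [HoTT, §4.9].

We use the verbose form of the rules. The rules for λ and application repeat the premises of Π-formation. The rule for a constant has the evident derivation of its type as a premise. Each computation or η rule has the typings of its components and of its two sides as premises. These redundant premises do not change the derivable judgements.

Put ⊤₀ := 1 and ⊤_{i+1} := U_i, so that ⊤_i is an inhabited type of level i. When only inhabitation matters, we silently raise the level of a type by multiplying it by ⊤_i.

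Finite sequences are coded by numbers. Induction on n−|s| gives:

**(H)** If Q is hereditary and holds at all t ⊒ s with |t| ≥ n, then Q(s).

### 2.2 Untyped programs

Let Λ : U₀ be the type of codes of closed untyped λ-terms with one constant o, the oracle. Fix pairing ⟨x,y⟩ with projections π₁ and π₂, and Scott numerals ⌜n⌝ with successor Suc. A fixed-point combinator gives pure terms Rec and Wrec satisfying these β-equations with free variables:

- Rec z h ⌜0⌝ = z,
- Rec z h (Suc x) = h x (Rec z h x),
- Wrec h x = h (π₁x) (π₂x) (λy. Wrec h (π₂ x y)).

For s : Seq, let ≈_s be the least equivalence relation on Λ that is compatible with application and contains β-conversion and the equations o⌜i⌝ ≈_s ⌜s_i⌝ for i < |s|. We define it by the existence of a coded finite derivation, so it has level 0. It is monotone in s.

**Lemma 3.** ML proves that ⌜n⌝ ≈_s ⌜m⌝ implies n = m.

*Proof.* Replace o by a pure term that represents the finite table s. The derivation becomes a pure β-conversion between two normal forms. Apply the Church–Rosser theorem, whose usual proof is formalizable in Heyting arithmetic. ∎

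A *type code* is a tuple consisting of a numeral tag followed by arguments. We use the codes

nat, univ_i, id_i(A,a,b), pi_{jl}(A,B), sig_{jl}(A,B), w_{jl}(A,B).

Different symbols, and different subscripts, receive different tags. The tags nat, univ_i and id_i have *levels* 0, i+1 and i. The other three have level max(j,l).

The *erasure* ⌊t⌋ of a term preserves variables, λ and application. Its other clauses are:

- ⌊U_i⌋ = univ_i and ⌊Πx:A. B⌋ = pi_{jl}(⌊A⌋, λx.⌊B⌋).
- ℕ, Σ, Id and W go to the corresponding code constructors, and ⌊1⌋ = id₀(nat,⌜0⌝,⌜0⌝).
- 0, ⋆, refl and the axioms go to ⌜0⌝.
- suc, rec, fst, snd and wrec go to Suc, Rec, π₁, π₂ and Wrec.
- pair and sup go to λx y.⟨x,y⟩, and J goes to λc b p. c.

Suppressed arguments of constructors and eliminators are discarded by vacuous abstractions. Erasure commutes with substitution. It sends the two sides of each β or computation rule to β-equal terms.

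## 3. A functional is provably computed by its erasure

Throughout this section we work under an assumption α : ℕ→ℕ. Put

r ≈ u := Σk. r ≈_{α↾k} u.

This is a congruence containing β-conversion, and o⌜n⌝ ≈ ⌜α n⌝.

### 3.1 A translation that preserves judgemental equality

For X : U_i, define the type of *structures* on X by

Str_i(X) := Σ(P : X→U_i). Πx:X. P x → Λ → U_i.

It lies in U_{i+1}. For σ = (P,R), x : X and x′ : P x, write

[σ] := P and r ⊩_σ (x,x′) := Πu. r ≈ u → R x x′ u.

We read the second formula as "r realizes (x,x′)". It is invariant under ≈. If R is itself invariant, it is logically equivalent to R x x′ r.

We now define a term t• for each term t. For a type A, the term A• will be a structure on A, and we abbreviate [A•] and ⊩_{A•} to [A] and ⊩_A. The context Γ• replaces each declaration x : A by x : A, x• : [A]x. A variable x translates to x•, and

(λx.t)• := λx x•. t•,  (t u)• := t• u u•.

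**Types.** In each case we give the two components P and R.

- For U_i: P X := Str_i(X), and R is constantly ⊤_{i+1}.
- For 1: both P and R are constantly 1.
- For ℕ: P n := 1, and R n n′ r := (r ≈ ⌜n⌝).
- For a =_A b, of level i: P p := (p_* a• = b•), where p_* is transport in [A]. The component R is constantly ⊤_i.
- For Πx:A. B: P g := Πx x•. [B](g x), and

  R g g′ r := Πx x• u. u ⊩_A (x,x•) → r u ⊩_B (g x, g′ x x•).
- For Σ A B: P (x,y) := Σx′:[A]x. [B• x x′] y, and

  R (x,y) (x′,y′) r := (π₁r ⊩_A (x,x′)) × (π₂r ⊩_{B• x x′} (y,y′)).
- For W A B, define first P and then R by W-recursion into the universe:

  P (sup x g) := Σx′:[A]x. Πy. [B• x x′] y → P(g y),

  R (sup x g) (x′,g′) r := (π₁r ⊩_A (x,x′)) × Πy y′ u. (u ⊩_{B• x x′} (y,y′) → π₂ r u ⊩ (g y, g′ y y′)).

  The last ⊩ is formed from the recursive value R(g y).

Each structure has the level of its type. In particular U_i• : Str_{i+1}(U_i).

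**Constructors and projections.** The translations of ⋆, 0 and suc return ⋆. Those of pair, fst and snd pair or project the •-arguments. We put refl• := refl and sup• x x′ g g′ := (x′,g′).

**Eliminators.** In each case C is the motive.

For rec, every element of [ℕ]n is judgementally ⋆. We put

rec• z z• h h• n n• := rec z• (λm y′. h• m ⋆ (rec z h m) y′) n,

with motive λm. [C• m ⋆](rec z h m).

For J, we are given c• : [C• a a• refl refl] c. We need an element of [C• b b• p p•](J c b p). Apply path induction to p, generalizing b• and p•. Now p• has type a• = b•. Apply path induction to p• and return c•. On the arguments a, a•, refl, refl, the resulting term computes to c•.

For wrec, define F : Πw w′. [C• w w′](wrec h w) by W-recursion:

F (sup x g) (x′,g′) := h• x x′ g g′ (λy. wrec h (g y)) (λy y′. F (g y) (g′ y y′)).

Then put wrec• h h• := F.

**Axioms.** For e : isProp X we have

[isProp X] e ≡ Πx x′ y y′. (e x y)_* x′ = y′.

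This type is inhabited exactly when every [X]x is a proposition. One direction is immediate. For the other, any x′, x″ : [X]x are both equal to (e x x)_* x′.

So funext• exists, because products of propositions are propositions by funext. Likewise uip• exists, because the types [a = b]p are identity types. Each axiom is used only to translate itself.

**Lemma 4.** If Γ ⊢ t : A, then α, Γ• ⊢ t• : [A]t. If Γ ⊢ t ≡ u : A, then α, Γ• ⊢ t• ≡ u• : [A]t.

*Proof.* Induction on terms gives (t[u/x])• = t•[u/x, u•/x•]. Now use induction on derivations.

For A : U_i, the first claim says that A• : Str_i(A). The rules for variables, universes, Π, λ and application follow by unfolding the definitions. The constants were given translations of the required types above. For conversion, A ≡ B gives A• ≡ B• by induction, and hence [A]t ≡ [B]t.

The congruence rules are preserved because the translation is compositional. The β and η rules for Π, Σ and 1 translate to instances of the same rules. For rec, J and wrec, the translated left side of a computation rule computes to the translated right side by the definitions above. ∎

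### 3.2 Realizers

**Lemma 5.** Let Γ ⊢ t : A, where Γ = x₁:A₁, …, x_n:A_n. In the context α, Γ•, the theory ML proves the following. For all u₁, …, u_n : Λ, if u_j ⊩_{A_j} (x_j,x_j•) for each j, then

⌊t⌋[u₁/x₁, …, u_n/x_n] ⊩_A (t,t•).

*Proof.* Use induction on the typing derivation. Each displayed clause for R is invariant under ≈, so it also describes ⊩.

Variables are covered by the hypotheses. Abstraction and application follow from the Π clause and the substitution identity. For conversion from A to B, Lemma 4 gives A• ≡ B•, so the two goals are judgementally equal types.

Every program realizes every element of a universe, of 1, or of an identity type. This deals with all type formers, with ⋆ and refl, and with both axioms. The cases 0, suc, pair, fst, snd and sup are immediate from the clauses. The three eliminators remain.

*Case rec.* Let u and v realize (z,z•) and (h,h•). We show by induction on n that Rec u v ⌜n⌝ realizes rec z h n together with its translation, in the structure C• n ⋆. The base case is the assumption on u. The step uses the assumption on v and the equation

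Rec u v ⌜n+1⌝ ≈ v ⌜n⌝ (Rec u v ⌜n⌝).

This suffices, since every realizer of n is ≈ ⌜n⌝.

*Case J.* We must show that a realizer of (c,c•) also realizes J c b p together with its translation. After path induction on p and then on p•, this is the assumption.

*Case wrec.* Let v realize (h,h•). We show by W-induction on w that, for all w′ and all r realizing (w,w′), the program Wrec v r realizes (wrec h w, F w w′).

Let w = sup x g and w′ = (x′,g′). By the W clause, π₁r realizes (x,x′) and π₂r realizes (g,g′). By the induction hypothesis, λy. Wrec v (π₂ r y) realizes the last two arguments of h• in the equation for F. Applying v to these three programs gives a realizer of the required pair, and that realizer is ≈ Wrec v r. ∎

The proofs produced by Lemma 5 never occur in the translation of a type. They therefore need not satisfy any judgemental equations.

**Proposition 6.** For closed f : (ℕ→ℕ)→ℕ, ML proves

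Πα. Σk. ⌊f⌋ o ≈_{α↾k} ⌜f α⌝.

*Proof.* Put α′ := λn n′. ⋆. The program o realizes (α,α′), because o⌜n⌝ ≈ ⌜α n⌝. By Lemma 5, ⌊f⌋ realizes (f,f•). The Π and ℕ clauses give ⌊f⌋ o ≈ ⌜f α⌝. ∎

Define the monotone predicate

Halt(s) := Σn. ⌊f⌋ o ≈_s ⌜n⌝.

**Lemma 7.** ML proves Πs. Halt(s) → Sec_f(s).

*Proof.* Suppose ⌊f⌋ o ≈_s ⌜n⌝ and α ∈ s. Take k from Proposition 6. Both conversions hold over the prefix of α of length max(k,|s|). Lemma 3 gives f α = n. ∎

Proposition 6 and Lemma 7 prove **Theorem 1(A)**.

## 4. A forcing logic with collection

For Sections 4–6, fix q and assume a hereditary Q : Seq→U_q. Put k₀ := max(q,1).

### 4.1 The nucleus

A predicate on Seq is *monotone* if it is preserved under extension. Write P ⊆ P′ for Πs. P s → P′ s. A *sieve* is a monotone predicate c : Seq→U₀. For a sieve c and a monotone P, define

s ◁ c := Πt ⊒ s. (Πu ⊒ t. c u → Q u) → Q t,

◇P(s) := Σ(c a sieve). (s ◁ c) × (c ⊆ P).

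The predicate ◇P is monotone, and ◇ preserves inclusions. If P has level k ≥ k₀, so does ◇P.

**Lemma 8.** For monotone P and P′:

1. P ⊆ ◇P.
2. ◇◇P ⊆ ◇P.
3. ◇P ∩ ◇P′ ⊆ ◇(P ∩ P′).
4. If P ⊆ Q, then ◇P ⊆ Q.
5. s ◁ (λu. |u| > n) for all s and n.

*Proof.* (1) At s, use the sieve of extensions of s.

(2) Suppose s ◁ c. Suppose also that for each u and p : c u we have a sieve c_{u,p} ⊆ P with u ◁ c_{u,p}. Put c′(v) := Σu p. c_{u,p}(v). This is a sieve contained in P.

To show s ◁ c′, let t ⊒ s and suppose Q holds at all extensions of t in c′. For u ⊒ t and p : c u, the relation u ◁ c_{u,p} gives Q u. Then s ◁ c gives Q t.

(3) Suppose s ◁ c and s ◁ c′. Let t ⊒ s, and suppose Q holds at all extensions of t in c ∩ c′. Take u ⊒ t in c. Every extension of u in c′ also lies in c, and hence in Q. So s ◁ c′ gives Q u. Then s ◁ c gives Q t. Thus s ◁ c ∩ c′.

(4) Take t = s in the definition of ◁.

(5) This follows from (H). ∎

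For k ≥ k₀, let Ω_k : U_{k+1} be the type of monotone P : Seq→U_k with ◇P ⊆ P. Its elements are the *truth values of level k*. Interpret ⊤, ∧ and ∀ pointwise, and put

- (P ⇒ P′)(s) := Πt ⊒ s. P t → P′ t,
- ∃x:X. P_x := ◇(λs. Σx:X. P_x s).

Disjunction and ⊥ are the binary and empty cases of ∃.

By Lemma 8(1–3), ◇ is a nucleus. So these operations preserve truth values and validate many-sorted intuitionistic predicate logic, with ⊆ as entailment. A formula is *valid* if it holds at every s. We use three features of this logic.

- The sorts are arbitrary types of ML, and variables range over their actual elements. We may therefore use induction on a variable n : ℕ, or path induction on a variable p : x = y.
- A formula has level k if its atoms have level at most k and its quantified sorts have level at most k.
- A formula of level k is a function from its free variables to Ω_k. It may be used as a witness for a quantifier over such functions.

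Put r ≃ u := ◇(λs. r ≈_s u). The following are valid.

**(O1)** ≃ is a congruence containing β-conversion.

**(O2)** ⌜n⌝ ≃ ⌜m⌝ ⇒ ∃p : n = m. ⊤.

**(O3)** ∀n ∃m. o⌜n⌝ ≃ ⌜m⌝.

They follow from Lemma 8(1,3), Lemma 3 and Lemma 8(5), respectively. By applying projections we see that ≃-equal type codes have the same tag and ≃-equal arguments.

### 4.2 Collection and induction

**Lemma 9 (collection).** Let φ : Λ→Ω_k. Let Y be any type and θ(a,y) a formula of any level. The following is valid.

If ∀a (φ(a) ⇒ ∃y:Y. θ(a,y)), then there exist Z : U_k, h : Z→Y and χ : Λ→Z→Ω_k such that

∀a (φ(a) ⇒ ∃z. χ(a,z)) and ∀a z (χ(a,z) ⇒ θ(a, h z)).

*Proof.* Suppose the hypothesis holds at s. Consider the tuples e = (a,t,p) with t ⊒ s and p : φ(a)(t). For each e, the hypothesis supplies a sieve c_e with t ◁ c_e. For each u and p′ : c_e(u), it also supplies some y such that θ(a,y) holds at u.

Let Z be the type of tuples z = (e,u,p′). It has level k. Let h z be the supplied y, and write a_z and u_z for the components a and u of z. Define

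χ(a,z) := ◇(λv. (a_z = a) × (u_z ⊑ v)).

The truth value θ(a, h z) is monotone and ◇-closed, so it contains χ(a,z). For e = (a,t,p), each element u of c_e gives some z for which χ(a,z) holds at u. Since t ◁ c_e, the formula ∃z. χ(a,z) holds at t. Thus both conclusions hold at s. ∎

The next lemma is needed only to interpret W-types. Within formulas, X ⊆ X′ abbreviates ∀x (X x ⇒ X′ x), and X ≐ X′ abbreviates inclusion in both directions.

**Lemma 10.** Suppose ML has W-types. Let I, Y : U₀, φ : I→Ω_k, ψ : I→Y→Ω_k and ν : I→Y→I. Put

Θ(X)(i) := φ(i) ∧ ∀y (ψ(i,y) ⇒ X(ν i y)).

There is μ : I→Ω_k such that μ ≐ Θ(μ) is valid. Moreover, for X of any level, (Θ(X) ⊆ X) ⇒ (μ ⊆ X) is valid.

*Proof.* Generate the statements μ(i)(s) inductively by three rules. Each has the conclusion μ(i)(s).

1. Given a proof of φ(i)(s), the premises are μ(ν i y)(t) for all y and t ⊒ s with ψ(i,y)(t).
2. Given s′ ⊑ s, the premise is μ(i)(s′).
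3. Given a sieve c with s ◁ c, the premises are μ(i)(u) for all u in c.

The type of rule instances and the types of their premises have level at most k. Form the W-type of trees labelled by rule instances and branching over premises. Define "the tree derives (i,s)" by recursion: the conclusion at the root equals (i,s), and each subtree derives the corresponding premise. Let μ(i)(s) say that some tree derives (i,s).

This predicate is closed under the rules. By W-induction it is contained in every predicate closed under them. No extensionality is needed for either fact. Rules 2 and 3 make μ(i) a truth value, and rule 1 gives Θ(μ) ⊆ μ.

Given X, put X′(i) := ((Θ(X) ⊆ X) ⇒ X(i)). Then Θ(X′) ⊆ X′ is valid, so X′ is closed under all three rules. Hence μ ⊆ X′, which is the induction principle. Applying it to Θ(μ) gives μ ⊆ Θ(μ). ∎

## 5. Universes in the forcing logic

In this section we reason inside the forcing logic. Clauses about W are omitted if ML has no W-types.

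### 5.1 Partial equivalence relations

A *per* is a symmetric, transitive, ≃-invariant relation on Λ. Write a ∈ R for R(a,a). A *family over* a per R assigns a relation S(a) to each a : Λ, so that S(a) is a per for a ∈ R, and R(a,a′) implies S(a) ≐ S(a′).

For arbitrary R and S, define:

- Nat(x,y) := ∃n (x ≃ ⌜n⌝ ∧ y ≃ ⌜n⌝).
- Eq(R,a,b)(x,y) := R(a,b).
- Pi(R,S)(x,y) := ∀a a′ (R(a,a′) ⇒ S(a)(x a, y a′)).
- Sig(R,S)(x,y) := R(π₁x, π₁y) ∧ S(π₁x)(π₂x, π₂y).
- Wt(R,S) is the least fixed point, from Lemma 10, of

  Θ(X)(x,y) := R(π₁x, π₁y) ∧ ∀u u′ (S(π₁x)(u,u′) ⇒ X(π₂ x u, π₂ y u′)).

Below, κ ranges over pi, sig and w, and K is the corresponding operation Pi, Sig or Wt.

**Lemma 11.** If R is a per and S is a family over R, all these relations are pers. If also R′ ≐ R and S′(a) ≐ S(a) for every a ∈ R, then K(R′,S′) ≐ K(R,S).

*Proof.* Except for Wt, this follows by unfolding, using that R(a,a′) implies a ∈ R and S(a) ≐ S(a′).

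For X = Wt(R,S), apply the induction principle to the following predicates of (x,y).

- For symmetry: X(y,x).
- For invariance: ∀x′ y′ (x ≃ x′ ∧ y ≃ y′ ⇒ X(x′,y′)).
- For transitivity: ∀z (X(y,z) ⇒ X(x,z)).

In the last case, unfold X(y,z). Given S(π₁x)(u,u′), apply the induction hypothesis at the pair (u,u) to X(π₂ y u, π₂ z u′).

Finally, (R,S) and (R′,S′) define equivalent operators Θ. By induction, each least fixed point is contained in the other. ∎

### 5.2 Decoding types

Put k_i := k₀ + 2i and Rel_i := Λ→Λ→Ω_{k_i}. The sort Rel_i has level k_i + 1.

By external recursion on i we define formulas E_i(C,V) and Den_i(C,V), for C : Λ and V : Rel_i. Both will have level k_{i+1}. The first says that V solves the decoding equations for the code C. The second says that V is a per and is the only solution. We also put

Un_i(A,B) := ∃V (Den_i(A,V) ∧ Den_i(B,V)),

which is then an element of Rel_{i+1}.

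Suppose these have been defined below i. For a predicate X on Λ × Rel_i, put X^i := X. For j < i, put

X^j(C,V) := ∃V′ : Rel_j (E_j(C,V′) ∧ V′ ≐ V).

Let Φ_i(X)(C,V) be the finite disjunction of the following clauses. The variables R and S range over Rel_i and Λ→Rel_i.

- If i = 0: C ≃ nat and V ≐ Nat.
- If i > 0: C ≃ univ_{i−1} and V ≐ Un_{i−1}.
- There exist A, a, b, R with C ≃ id_i(A,a,b), X(A,R), and V ≐ Eq(R,a,b).
- For each κ and each j, l with max(j,l) = i: there exist A, B, R, S with

  C ≃ κ_{jl}(A,B), X^j(A,R), ∀a ∈ R. X^l(B a, S(a)), and V ≐ K(R,S).

The operator Φ_i is monotone. If X has level k_i + 1, so does Φ_i(X). Call X *supported* if X ⊆ Φ_i(X). Define

E_i(C,V) := ∃X : Λ→Rel_i→Ω_{k_i+1}. (X is supported) ∧ X(C,V),

Den_i(C,V) := (V is a per) ∧ E_i(C,V) ∧ ∀V′ (E_i(C,V′) ⇒ V′ ≐ V).

Both have level k_i + 2 = k_{i+1}, as required.

**Lemma 12.** E_i ≐ Φ_i(E_i).

*Proof.* Every supported X is contained in E_i. Hence X ⊆ Φ_i(X) ⊆ Φ_i(E_i), which gives one inclusion.

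Conversely, suppose Φ_i(E_i)(C,V) holds by a κ clause with j = l = i and witnesses A, B, R, S. There is a supported X₀ containing (A,R). For each a ∈ R there is a supported predicate containing (B a, S(a)).

Apply collection to the latter statement. We obtain Z, h and χ, with Z and χ of level k_i. For each a ∈ R there is z with χ(a,z). Whenever χ(a,z) holds, h z is supported and contains (B a, S(a)). Define

X(C′,V′) := (∃p : (C,V) = (C′,V′). ⊤) ∨ X₀(C′,V′) ∨ ∃a z (χ(a,z) ∧ h z (C′,V′)).

This predicate has level k_i + 1 and contains (C,V). We check that it is supported. For the first disjunct, use path induction and the witnesses A, B, R, S, all of whose premises lie in X. The other two disjuncts come from supported predicates contained in X, so monotonicity applies. Hence E_i(C,V).

In every other case the proof is the same, with a disjunct omitted when the corresponding premise is absent or does not mention E_i. ∎

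It follows that E_i(C,V) and Den_i(C,V) are invariant under ≃ in C and under ≐ in V. It also follows that E_i(C,V) forces C to have a tag of level i.

Fix an external bound L on levels. For i ≤ L, put Ty_i(C) := ∃V. Den_i(C,V). Define

⟦C⟧(x,y) := ⋁_{i≤L} ∃V (Den_i(C,V) ∧ V(x,y)).

Tags of different levels differ, and Den_i requires uniqueness. Therefore:

**(U)** If Ty_i(C) and E_i(C,V), then V ≐ ⟦C⟧.

In particular, ⟦C⟧ is always a per, and it is invariant under ≃ in C.

**Proposition 13.** The following are valid whenever the levels involved are at most L.

1. Ty₀(nat), and ⟦nat⟧ ≐ Nat.
2. Ty_{i+1}(univ_i). Moreover, ⟦univ_i⟧(A,B) holds if and only if Ty_i(A), Ty_i(B) and ⟦A⟧ ≐ ⟦B⟧.
3. If Ty_i(A), then Ty_i(id_i(A,a,b)) and ⟦id_i(A,a,b)⟧ ≐ Eq(⟦A⟧,a,b).
4. Suppose that Ty_j(A), that Ty_l(B a) for all a ∈ ⟦A⟧, and that λa.⟦B a⟧ is a family over ⟦A⟧. Then Ty_{max(j,l)}(κ_{jl}(A,B)), and

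   ⟦κ_{jl}(A,B)⟧ ≐ K(⟦A⟧, λa.⟦B a⟧).

*Proof.* We first prove (4). Put i := max(j,l). Take R with Den_j(A,R), and regard it as an element of Rel_i. Apply collection at level k_i to

∀a ∈ R ∃V. Den_l(B a, V),

and put S(a)(x,y) := ∃z (χ(a,z) ∧ h z (x,y)). Then S : Λ→Rel_i. By (U), S(a) ≐ ⟦B a⟧ for every a ∈ R.

The premises of the κ clause now hold for E_i. Lemma 12 gives E_i(κ_{jl}(A,B), K(R,S)), and K(R,S) is a per by Lemma 11.

For uniqueness, suppose E_i(κ_{jl}(A,B), V′). By Lemma 12 and comparison of tags, this arises from the same clause, with witnesses A′ ≃ A, B′ ≃ B, R′ and S′. By invariance and (U), we get R′ ≐ R, and then S′(a) ≐ S(a) for a ∈ R. Lemma 11 gives V′ ≐ K(R,S). This proves (4).

In (1)–(3), existence and uniqueness follow in the same way from the two inclusions of Lemma 12, without collection. In (2), the stated description of Un_i follows from (U) and invariance, and it shows that Un_i is a per. ∎

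## 6. The erasure terminates on an inductive bar

Fix a derivation in ML, and choose L larger than every level that occurs in it.

An *environment* ρ for Γ is a tuple of elements of Λ, one for each variable. Write tρ for ⌊t⌋ with these elements substituted. Let ρ ∼ ρ′ be the conjunction of ⟦Aρ⟧(xρ, xρ′) over all declarations x : A of Γ.

A type A is *stable* in Γ if ρ ∼ ρ′ implies ⟦Aρ⟧ ≐ ⟦Aρ′⟧. A context is *stable* if each of its types is stable in the preceding part. For a stable context, ∼ is symmetric and transitive, by induction on its length.

**Lemma 14.** For each judgement Γ ⊢ t ≡ u : A of the derivation, ML proves the validity of the following statement:

Γ and A are stable, and ρ ∼ ρ′ implies ⟦Aρ⟧(tρ, uρ′).

The same holds for Γ ⊢ t : A, with u = t. For a context judgement, the context is stable.

*Proof.* Use induction on the derivation, reasoning in the forcing logic.

*Structural rules.* By Proposition 13(2), the claim for A ≡ B : U_i says that ρ ∼ ρ′ implies Ty_i(Aρ), Ty_i(Bρ′) and ⟦Aρ⟧ ≐ ⟦Bρ′⟧. This handles universes, context extension and conversion. Variables are immediate. Symmetry uses ρ′ ∼ ρ and stability. Transitivity uses ρ ∼ ρ followed by ρ ∼ ρ′.

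*Products.* The formation premises for Πx:A. B supply the hypotheses of Proposition 13(4). So, for ρ ∼ ρ, two programs g and g′ are related in ⟦(Πx:A. B)ρ⟧ exactly when

∀a a′ (⟦Aρ⟧(a,a′) ⇒ ⟦B(ρ,a)⟧(g a, g′ a′)). (∗)

Lemma 11 gives formation, its congruence rule, and stability of the product. The λ rule and its congruence rule follow from (∗), applied with (ρ,a) ∼ (ρ′,a′). The application rules also follow from (∗). The result type B[u/x] is stable because (ρ,uρ) ∼ (ρ′,uρ′).

*Equations.* The two sides of a β or computation rule have β-equal erasures. The claim follows from the typing premise and ≃-invariance. The η rules hold because Pi inspects only applications, Sig inspects only projections, and the relation for 1 is total.

*Constants.* The type of a constant is closed, and hence stable. The induction hypothesis for the derivation of that type lets us unfold its products by (∗). So it suffices to show that the erased constant sends related arguments to related results. We write the second list of arguments with primes.

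For type formers, use Proposition 13 and Lemma 11. For Id, note also that ⟦A⟧(a,b) is unchanged when a and b are replaced by related elements. For ⋆, 0, suc, pair, fst, snd, refl and sup, the claim follows directly from the defining clauses of Section 5.1. The remaining constants are treated as follows.

*Case rec.* The two numerical arguments are ≃ to a common numeral ⌜n⌝. Induction on n, using the relatedness of z, z′ and of h, h′, gives

⟦C⌜n⌝⟧(Rec z h ⌜n⌝, Rec z′ h′ ⌜n⌝).

*Case J.* The hypothesis on p says that ⟦A⟧(a,b). Also, ⌜0⌝ and p are related in ⟦id_i(A,a,a)⟧, since that relation is total when a ∈ ⟦A⟧. The motive C is related to itself, so ⟦C a ⌜0⌝⟧ ≐ ⟦C b p⟧. Thus c and c′ are related in the required type.

*Case wrec.* Let X be the per of the W-type. Apply its induction principle to

Y(x,x′) := X(x,x′) ∧ ⟦C x⟧(Wrec h x, Wrec h′ x′).

Assume Θ(Y)(x,x′). Since Y ⊆ X, we have X(x,x′). Put a := π₁x, g := π₂x and e := λy. Wrec h (g y), and define a′, g′, e′ from x′ and h′ in the same way. The assumption says that these three pairs are related in the three argument types of h. Hence

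⟦C⟨a,g⟩⟧(h a g e, h′ a′ g′ e′).

We have X(x,x), and Θ inspects only projections, so X(⟨a,g⟩, x). Therefore ⟦C⟨a,g⟩⟧ ≐ ⟦C x⟧. The equation for Wrec now gives Y(x,x′).

*The axioms.* Two programs are related in the interpretation of isProp A exactly when any two elements of ⟦A⟧ are related to each other. This condition does not depend on the two programs. It holds for every relation Eq(R,a,b), which gives uip. It holds for Pi(R,S) whenever it holds for each S(a) with a ∈ R, which gives funext. ∎

**Proof of Theorem 1(B).** Assume Sec_f ⊆ Q, and apply Lemma 14 to the derivation of f. By (O3), the oracle o is related to itself in the interpretation of ℕ→ℕ. By (∗), the formula

∃n. ⌊f⌋ o ≃ ⌜n⌝

is valid. Unfolding it shows that ◇◇Halt holds at every s. By Lemma 8(2), so does ◇Halt.

Lemma 7 gives Halt ⊆ Sec_f ⊆ Q. Lemma 8(4) then gives Q(s) for every s. Abstracting over Q and its two hypotheses yields a closed term of type (B). Every external step was an effective recursion on the derivation or on levels. ∎

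## 7. Proof of Corollary 2

**1. Dialogue trees.** The type D of dialogue trees is the W-type with constructors leaf(n) and ask(i,φ), where n, i : ℕ and φ : ℕ→D. Evaluation is given by

eval (leaf n) α = n and eval (ask(i,φ)) α = eval (φ(α i)) α.

Apply (B) to

Q(s) := Σd:D. Πα. α ∈ s → f α = eval d α.

At a securing sequence, take a leaf. Given trees d_m for all s∗m, take ask(|s|, λm. d_m). This works because α ∈ s implies α ∈ s∗α(|s|). At the empty sequence we obtain the closed tree and the closed proof.

**2. Uniform continuity.** Fix δ. Let Q(s) say that there is k such that f α = f β for all α, β ≤ δ that extend s and satisfy α↾k = β↾k.

At a securing sequence, take k = 0. Given k_m for each s∗m, take the maximum of |s|+1 and k₀, …, k_{δ(|s|)}. Now apply (B) and evaluate at the empty sequence.

**3. Bar induction.** Let f α be the first component of the given closed proof at α, so that B(α↾f α) holds. Let Q be as in the statement. By (B), it suffices to show Sec_f ⊆ Q.

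Suppose s secures f with value n. Let t ⊒ s with |t| ≥ n, and let α be t padded with zeros. Then f α = n, so the prefix of t of length n lies in B. Hence Q(t). By (H), Q(s).

**4. Bar recursion.** Let C : U_q, G : Seq→C and H : Seq→(ℕ→C)→C. Assume each H s respects pointwise equality, which is automatic under funext. Say that F : Seq→C is *correct at s* if

- F s = G s when f ŝ < |s|, and
- F s = H s (λm. F(s∗m)) otherwise.

Let Q(s) say that some F is correct at every extension of s.

The predicate Q is hereditary. Given witnesses F_m for the sequences s∗m, define F t := F_m t when t ⊒ s∗m. Define F s to be G s or H s (λm. F_m(s∗m)), according to the stopping test. Elsewhere use G. These cases are decidable. Since H respects pointwise equality, F is correct at every extension of s.

Suppose s secures f with value n. If t ⊒ s and |t| > n, the stopping test succeeds at every extension of t, so G witnesses Q(t). By (H), Q(s).

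Now (B), at the empty sequence, gives a function F that is correct everywhere. ∎

## 8. Scope

The proof of (B) uses about twice as many universes as the derivation of f, in addition to the level q. It establishes closure for the full hierarchy, but not for a fragment with a fixed finite number of universes.

Univalence, higher inductive types and impredicative universes are not covered. In particular, the translation of Section 3 does not validate univalence, because an equivalence of types need not preserve their realizability relations. The proofs have not been machine-checked.

## References

- [A87] S. F. Allen. A non-type-theoretic definition of Martin-Löf's types. LICS 1987.
- [BJP12] J.-P. Bernardy, P. Jansson, R. Paterson. Proofs for free: parametricity for dependent types. *J. Funct. Programming* 22, 2012.
- [BM12] B. van den Berg, I. Moerdijk. Derived rules for predicative set theory: an application of sheaves. *Ann. Pure Appl. Logic* 163, 2012. arXiv:1009.3553.
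- [BMP22] M. Baillon, A. Mahboubi, P.-M. Pédrot. Gardening with the Pythia: a model of continuity in a dependent setting. CSL 2022, LIPIcs 216, article 5.
- [BMP25] M. Baillon, A. Mahboubi, P.-M. Pédrot. In Cantor space, no one can hear you stream. TYPES 2025.
- [BPT17] S. Boulier, P.-M. Pédrot, N. Tabareau. The next 700 syntactical models of type theory. CPP 2017.
- [CH99] T. Coquand, M. Hofmann. A new method for establishing conservativity of classical systems over their intuitionistic version. *Math. Structures Comput. Sci.* 9, 1999.
- [CJ10] T. Coquand, G. Jaber. A note on forcing and type theory. *Fund. Inform.* 100, 2010.
- [E13] M. H. Escardó. Continuity of Gödel's System T definable functionals via effectful forcing. *ENTCS* 298, 2013.
- [EPRT25] M. H. Escardó, B. da Rocha Paiva, V. Rahli, A. Tosun. Internal effectful forcing in System T. FSCD 2025. arXiv:2505.11055.
- [EX15] M. H. Escardó, C. Xu. The inconsistency of a Brouwerian continuity principle with the Curry–Howard interpretation. TLCA 2015.
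- [F82] S. Feferman. Iterated inductive fixed-point theories: application to Hancock's conjecture. *Patras Logic Symposion*, 1982.
- [G06] N. Gambino. Heyting-valued interpretations for constructive set theory. *Ann. Pure Appl. Logic* 137, 2006.
- [HoTT] The Univalent Foundations Program. *Homotopy Type Theory*. 2013.
- [K19] T. Kawai. Representing definable functions of HA^ω by neighbourhood functions. *Ann. Pure Appl. Logic* 170, 2019.
- [L94] Z. Luo. *Computation and Reasoning*. Oxford University Press, 1994.
- [OS18] P. Oliva, S. Steila. A direct proof of Schwichtenberg's bar recursion closure theorem. *J. Symbolic Logic* 83, 2018.
- [S79] H. Schwichtenberg. On bar recursion of types 0 and 1. *J. Symbolic Logic* 44, 1979.
- [S21] J. Sterling. Higher order functions and Brouwer's thesis. *J. Funct. Programming* 31, 2021.
- [TTE26] *Type theory with erasure*. arXiv:2605.00655, 2026.
- [X26] C. Xu. The Gentzen-style monadic translation of Gödel's System T revisited. arXiv:2610.05187, 2026.
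- [XS26] M. Xiao, Y. Sun. An explicit ordinal bound for System T dialogue trees. arXiv:2609.20369, 2026.
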